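\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}{\mathcal}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Toric generators of the unitary cobordism ring\\ as blow-ups of $(\C P^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitary cobordism ring $\Omega^U_*$ is polynomial, with one generator in each positive even degree. Wilfong and Solomadin--Ustinovskiy showed, by different arguments in different dimensions, that the generators can be taken to be smooth projective toric varieties. We give a short proof of the whole theorem with a single construction for all complex dimensions $n\ge5$. We blow up $(\C P^1)^n$ at points lying on disjoint invariant subvarieties, and then along these subvarieties. Every exceptional divisor is a product, so the Milnor number is given by the binomial theorem. The arithmetic reduces to Pascal's rule.
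\end{abstract}

\section{Introduction}

A long-standing task in cobordism theory is to represent the generators of the unitary cobordism ring $\Omega^U_*$ by manifolds with a rich geometric structure. Generators are recognised by one characteristic number. For a closed stably complex manifold $X$ of real dimension $2n$ with Chern roots $t_i$, the \emph{Milnor number} is $s_n(X)=\langle\sum_i t_i^n,[X]\rangle$. Put
\[
d_n=\begin{cases}
p,&\text{if $n+1$ is a power of a prime $p$},\\
1,&\text{otherwise}.
\end{cases}
\]

\begin{thm}[Milnor, Novikov; see \cite{no,st}]\label{thm:mn}
The ring $\Omega^U_*$ is a polynomial ring over $\Z$ with one generator in each degree $2n$, $n\ge1$. Closed stably complex manifolds $X^n$ of real dimensions $2n$, $n\ge 1$, represent a system of polynomial generators if and only if $s_n(X^n)=\pm d_n$ for all $n$.
\end{thm}

Buchstaber and Ray~\cite{br}, and later L\"u and Panov~\cite{lp}, found families of smooth projective toric varieties that generate the ring $\Omega^U_*$. To extract \emph{polynomial} generators from these families one takes linear combinations, and these are no longer given as connected varieties. Johnston~\cite{jo} obtained connected algebraic generators by using blow-ups to adjust the Milnor number.

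Wilfong~\cite{wi} brought this method to toric varieties and found toric polynomial generators when $n$ is odd or $n+1$ is a prime power. Solomadin and Ustinovskiy~\cite{su} settled the remaining dimensions. They blow up a point and then a linear subspace of the exceptional divisor, and compute the effect on $s_n$ with Segre classes. A case analysis based on Lucas' theorem shows that the resulting increments are coprime, and the modifications are then applied to an auxiliary variety with a large Milnor number. The two papers together give the following result.

\begin{thm}[\cite{wi,su}]\label{thm:main}
For every $n\ge1$ one can choose a smooth projective toric variety $X^n$ of complex dimension $n$ so that $\Omega^U_*=\Z[[X^1],[X^2],\dots]$.
\end{thm}

Our purpose is to give a simpler proof. We blow up only subvarieties $W$ whose normal bundle is a sum of copies of one line bundle $L$. Such a blow-up changes $s_n$ by an explicit multiple of the degree of $L$, and this degree can be lowered by one by first blowing up a point of $W$. Since $(\C P^1)^n$ contains disjoint subvarieties of this kind in all codimensions, their contributions can be chosen independently and added. The argument does not depend on the parity of $n$ or on the factorisation of $n+1$. It relies only on Theorem~\ref{thm:mn} and on textbook facts about toric varieties and blow-ups.

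The strategy of steering $s_n$ by repeated blow-ups is that of \cite{jo,wi,su}, and the use of two-step modifications beginning at a point follows~\cite{su}. The second-difference identity~\eqref{eq:second} is due to L\"u and Panov~\cite[\S3]{lp}, who applied it to linear combinations of cobordism classes. What is new here is the construction in Section~\ref{sec:cube}, which realises the required combinations on one connected toric variety.

\section{Modifications of toric varieties and the Milnor number}

\subsection{Invariant divisors and blow-ups}

By a \emph{toric manifold} we mean a smooth projective toric variety over $\C$. Dimensions are complex from now on, and a divisor and its class in $H^2$ are denoted by the same letter. We recall some standard facts; see \cite[\S\S3.2, 3.3, 13.1]{cls} and \cite[Chapter~4, \S6]{gh}.

Let $D_1,\dots,D_m$ be the invariant prime divisors of an $n$-dimensional toric manifold $X$. Then $c(TX)=\prod_i(1+D_i)$, and therefore
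\begin{equation}\label{eq:sn}
s_n(X)=\sum_{i=1}^m\langle D_i^n,[X]\rangle.
\end{equation}
After renumbering, an irreducible invariant subvariety of codimension $r$ is a transverse intersection $W=D_1\cap\dots\cap D_r$. It is smooth, it contains a fixed point of the torus, and its normal bundle is $\nu=\bigoplus_{i\le r}\mc O(D_i)|_W$.

For $r\ge2$ the blow-up $\pi\colon Bl_WX\to X$ is again a toric manifold. Its invariant prime divisors are the exceptional divisor $E$ and the strict transforms
\begin{equation}\label{eq:strict}
D_i'=\pi^*D_i-E\quad(i\le r),\qquad D_i'=\pi^*D_i\quad(i>r).
\end{equation}
Here $E=\P(\nu)$ is the bundle of lines in $\nu$, and $\mc O(E)|_E$ is the tautological line bundle. For $r=1$ the blow-up is $X$ itself.

\subsection{Blow-ups of balanced subvarieties}

\begin{definition}
An invariant subvariety $W=D_1\cap\dots\cap D_r$ is \emph{balanced} if the bundles $\mc O(D_1)|_W,\dots,\mc O(D_r)|_W$ are all isomorphic to one line bundle $L$. Its \emph{degree} is
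\[
\deg W=\langle c_1(L)^{n-r},[W]\rangle=\langle D_1^{n-r}\cdot D_1\cdots D_r,[X]\rangle.
\]
\end{definition}

In particular, a fixed point is balanced of degree $1$. With $n$ fixed, put
\[
g_r=r+(-1)^r\binom{n-1}{r-1},\qquad 0\le r\le n,
\]
where $\binom{n-1}{-1}=0$. Note that $g_0=g_1=0$ and $g_n=n+(-1)^n$.

\begin{pr}\label{pr:blowup}
If $W\subset X$ is balanced of codimension $r$, then
\[
s_n(Bl_WX)=s_n(X)-g_r\deg W.
\]
In particular, blowing up a fixed point lowers $s_n$ by $g_n$.
\end{pr}

\begin{proof}
The case $r=1$ is trivial, so let $r\ge2$ and $X'=Bl_WX$. Since $\nu=L\otimes\C^r$, we have $E=W\times\C P^{r-1}$, with tautological bundle $L\boxtimes\mc O(-1)$. Let $x=c_1(L)$ and let $y$ be the hyperplane class of $\C P^{r-1}$. For $i\le r$,
\[
E|_E=x-y,\qquad \pi^*D_i|_E=x,\qquad D_i'|_E=y.
\]
The monomial $x^{n-r}y^{r-1}$ takes the value $\deg W$ on $[E]$, and the other monomials of degree $n-1$ in $x,y$ vanish for dimension reasons. Hence
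\[
\langle E^n,[X']\rangle=\langle(x-y)^{n-1},[E]\rangle=(-1)^{r-1}\binom{n-1}{r-1}\deg W.
\]
For $i\le r$, taking the factor $\pi^*D_i-D_i'=E$ out of a difference of $n$th powers gives
\[
\langle(\pi^*D_i)^n-(D_i')^n,[X']\rangle=\sum_{j=0}^{n-1}\langle x^jy^{n-1-j},[E]\rangle=\deg W.
\]
Finally, $\langle(\pi^*D_i)^n,[X']\rangle=\langle D_i^n,[X]\rangle$ for all $i$. So by \eqref{eq:sn} and \eqref{eq:strict},
\[
s_n(X')-s_n(X)=(-1)^{r-1}\binom{n-1}{r-1}\deg W-r\deg W=-g_r\deg W.\qedhere
\]
\end{proof}

\begin{rem}
The formula for a point is well known \cite{jo,wi}. A linear subspace of $\C P^n$ is balanced of degree $1$, so its blow-up has Milnor number $n+1-g_r$. This agrees with the computation for the same varieties in~\cite[\S3]{lp}.
\end{rem}

\begin{lm}\label{lm:point}
Let $W\subset X$ be balanced of codimension $r<n$, and let $q\in W$ be a fixed point. Then the strict transform $W'\subset Bl_qX$ is balanced, and $\deg W'=\deg W-1$.
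\end{lm}

\begin{proof}
We have $W'=D_1'\cap\dots\cap D_r'$ with $D_i'=\pi^*D_i-E$, where $E\simeq\C P^{n-1}$ is now the exceptional divisor over $q$. Each $\mc O(D_i')$ restricts on $W'$ to $\pi^*L\otimes\mc O(-E)|_{W'}$, so $W'$ is balanced. Since $\pi(E)$ is a point, $\pi^*D_i\cdot E=0$, and hence
\[
(D_1')^{n-r}\cdot D_1'\cdots D_r'=\pi^*(D_1^{n-r}\cdot D_1\cdots D_r)+(-E)^n.
\]
The last term evaluates to $-1$, because $-E|_E$ is the hyperplane class.
\end{proof}

\subsection{Modifications of \texorpdfstring{$(\C P^1)^n$}{(CP1)n}}\label{sec:cube}

\begin{pr}\label{pr:cube}
Let $n\ge2$. For any non-negative integers $a_1,\dots,a_{n-1}$ there is an $n$-dimensional toric manifold $X$ with
\begin{equation}\label{eq:main}
s_n(X)=\sum_{r=1}^{n-1}a_r(g_r-g_n).
\end{equation}
\end{pr}

\begin{proof}
Start with $(\C P^1)^n$, with coordinates $z_i\in\C\cup\{\infty\}$. Its invariant prime divisors $\{z_i=0\}$ and $\{z_i=\infty\}$ have trivial normal bundles, so its Milnor number is $0$ by~\eqref{eq:sn}. For the same reason the subvarieties
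\[
W_r=\{z_1=\dots=z_{r-1}=0,\ z_r=\infty\},\qquad r=1,\dots,n-1,
\]
are balanced of degree $0$. They are pairwise disjoint: if $r<r'$, then $z_r=\infty$ on $W_r$ and $z_r=0$ on $W_{r'}$.

For each $r$ in turn, perform the following two steps.
\begin{enumerate}
\item Blow up a fixed point of $W_r$ and replace $W_r$ by its strict transform; do this $a_r$ times. By Proposition~\ref{pr:blowup} this adds $-a_rg_n$ to the Milnor number. By Lemma~\ref{lm:point}, $W_r$ is now balanced of degree $-a_r$.
\item Blow up $W_r$. By Proposition~\ref{pr:blowup} this adds $a_rg_r$ to the Milnor number.
\end{enumerate}
These steps change nothing in a neighbourhood of the other subvarieties $W_{r'}$, so each of them is still balanced of degree $0$ when its turn comes. Summing over $r$ gives~\eqref{eq:main}.
\end{proof}

\section{Construction of the generators}

\subsection{Proof of the main theorem}

It remains to know which integers occur in~\eqref{eq:main}.

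\begin{lm}\label{lm:key}
Let $n\ge5$. The set $M$ of all sums $\sum_{r=1}^{n-1}a_r(g_r-g_n)$ with non-negative integers $a_r$ contains every multiple of $d_n$.
\end{lm}

We first deduce the theorem, and prove the lemma in the next subsection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:mn} we need a toric manifold with $s_n=d_n$ for each $n$. For $n\ge5$ it is provided by Proposition~\ref{pr:cube} and Lemma~\ref{lm:key}. For $n=1,2,4$ take $\C P^n$, whose Milnor number $n+1$ is prime. For $n=3$ take the blow-up of $\C P^3$ at a fixed point, whose Milnor number is $4-g_3=2=d_3$.
\end{proof}

\subsection{The set of Milnor numbers}

We use the following classical fact, whose proof is included for completeness.

\begin{lm}\label{lm:gcd}
The greatest common divisor of $\binom{n+1}{1},\dots,\binom{n+1}{n}$ is $d_n$.
\end{lm}

\begin{proof}
Put $N=n+1$. The greatest common divisor $d$ divides $N$, and a prime $p$ divides $d$ exactly when $(1+t)^N=1+t^N$ in $\mathbb F_p[t]$. If $N=p^kl$ with $p\nmid l$, then $(1+t)^N=(1+t^{p^k})^l=1+lt^{p^k}+\cdots$, so this happens exactly when $l=1$. Thus $d=1$ unless $N$ is a prime power. If $N=p^k$, then $(1+t)^{N-1}=(1+t^N)/(1+t)=\sum_{i=0}^{N-1}(-t)^i$ in $\mathbb F_p[t]$. Hence $\binom{N}{N/p}=p\binom{N-1}{N/p-1}$ is not divisible by $p^2$, and $d=p$.
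\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
The set $M$ contains $0$ and is closed under addition. It contains the negative number $g_1-g_n=-g_n$. It also contains the positive number $b=g_4-g_n$, since for $n\ge5$
\[
g_4=4+\binom{n-1}{3}\ge n+3>g_n.
\]
Therefore $M$ is a subgroup of $\Z$. Indeed, for $u\in M$ we have $-u=(g_n-1)u+u(-g_n)\in M$ if $u>0$, and $-u=(b-1)u+|u|b\in M$ if $u<0$.

It follows that $M$ contains $g_n$, and so all of $g_0,\dots,g_n$. For $1\le r\le n-1$, Pascal's rule gives
\begin{equation}\label{eq:second}
\begin{split}
g_{r+1}-2g_r+g_{r-1}&=(-1)^{r+1}\left(\binom{n-1}{r}+2\binom{n-1}{r-1}+\binom{n-1}{r-2}\right)\\
&=(-1)^{r+1}\binom{n+1}{r}.
\end{split}
\end{equation}
Since $\binom{n+1}{n}=\binom{n+1}{1}$, the group $M$ contains $\binom{n+1}{r}$ for all $1\le r\le n$. By Lemma~\ref{lm:gcd} it contains $d_n\Z$.
\end{proof}

\begin{ex}
The first dimension not covered by the general theorems of~\cite{wi} is $n=14$. For $r=3,5,6,11$ the numbers $g_r-g_{14}$ are $-90$, $-725$, $1278$, $-290$, and
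\[
-90-3\cdot725+2\cdot1278-290=1.
\]
The subvarieties $W_r$ with $a_r=0$ have degree $0$ and need not be blown up. So a generator is obtained from $(\C P^1)^{14}$ by blowing up seven points and four subvarieties.
\end{ex}

\section{Concluding remarks}

The proof gives slightly more than Theorem~\ref{thm:main}. For $n\ge5$ every multiple of $d_n$ is the Milnor number of a toric manifold. By Theorem~\ref{thm:mn}, and since $s_n$ vanishes on decomposable classes, this means that \emph{every} class in $\Omega^U_{2n}$ is represented by a toric manifold modulo decomposables.

Solomadin and Ustinovskiy~\cite{su} ask for toric generators whose moment polytopes have as few faces as possible, and we do not answer this question. Our polytopes are truncated cubes with at most $3n-2+\sum_r a_r$ facets, so the following arithmetic problem would give an upper bound.

\medskip\noindent{\bf Problem.} For $n\ge5$, estimate the least value of $\sum_r a_r$ over the non-negative integer solutions of $\sum_{r=1}^{n-1}a_r(g_r-g_n)=\pm d_n$.

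\begin{thebibliography}{9}

\bibitem{br} V.\,M.~Buchstaber, N.~Ray, \emph{Toric manifolds and complex cobordisms}, Russian Math. Surveys \textbf{53} (1998), 371--373.

\bibitem{cls} D.~Cox, J.~Little, H.~Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{gh} P.~Griffiths, J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{jo} B.~Johnston, \emph{The values of the Milnor genus on smooth projective connected complex varieties}, Topology Appl. \textbf{138} (2004), 189--206.

\bibitem{lp} Z.~L\"u, T.~Panov, \emph{On toric generators in the unitary and special unitary bordism rings}, Algebr. Geom. Topol. \textbf{16} (2016), 2865--2893; arXiv:1412.5084.

\bibitem{no} S.\,P.~Novikov, \emph{Homotopy properties of Thom complexes}, Mat. Sb. \textbf{57} (1962), 407--442.

\bibitem{su} G.\,D.~Solomadin, Yu.\,M.~Ustinovskiy, \emph{Projective toric polynomial generators in the unitary cobordism ring}, Sb. Math. \textbf{207} (2016), 1601--1624; arXiv:1602.02448.

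\bibitem{st} R.\,E.~Stong, \emph{Notes on Cobordism Theory}, Princeton University Press, 1968.

\bibitem{wi} A.~Wilfong, \emph{Toric polynomial generators of complex cobordism}, Algebr. Geom. Topol. \textbf{16} (2016), 1473--1491; arXiv:1308.2010.

\end{thebibliography}

\end{document}
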